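\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{A short proof of Conway's criterion for double sliceness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conway proved that a knot with Alexander module $\Z[t^{\pm1}]/(t-2)\oplus\Z[t^{\pm1}]/(t^{-1}-2)$ is topologically doubly slice when both summands satisfy the Ext condition of Friedl and Teichner. He also showed that, among such knots, this hypothesis characterises the cross-sections of the unknotted sphere whose two disc groups are metabelian. We give a short proof of both statements, based on one elementary lemma about Poincar\'e duality. The same lemma shortens the Friedl--Teichner construction of the discs.
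\end{abstract}
\maketitle

\section{Introduction}

A knot $K\subset S^3$ is \emph{doubly slice} if some unknotted locally flat $2$-sphere in $S^4$ meets the equator in $K$. By work of Freedman, every knot with Alexander polynomial one has this property: it bounds a disc whose complement has fundamental group $\Z$, and the double of that disc is unknotted~\cite[Section 11.7]{FQ}. Friedl and Teichner~\cite{FT} extended the construction of discs to the Baumslag--Solitar group
$$G:=\langle a,c\mid aca^{-1}=c^2\rangle\cong\Z\ltimes\Z[\tfrac12],$$
and Conway~\cite{Con} glued two of their discs together to obtain a criterion for double sliceness, along with a converse. This note gives a simpler proof of Conway's results.

\subsection{The criterion and its converse}

Let $M_K$ be the $0$-surgery on $K$, let $\pi:=\pi_1(M_K)$, and view the Alexander module $\A_K=\pi^{(1)}/\pi^{(2)}$ as a module over $\Lambda:=\Z[t^{\pm1}]$. The preimage $\widetilde P\subset\pi^{(1)}$ of a submodule $P\subset\A_K$ is normal in $\pi$, and we set
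$$\Gamma_P:=\pi/\widetilde P\cong\Z\ltimes(\A_K/P).$$
We say that $P$ \emph{satisfies the Ext condition} if
$$\Ext^1_{\Z[\Gamma_P]}\big(H_1(M_K;\Z[\Gamma_P]),\Z[\Gamma_P]\big)=0.$$
This agrees with~\cite[Definition 2.3]{Con}, because the epimorphism used there has kernel $\widetilde P$.

The theorems concern knots for which
\begin{equation}\label{eq:module}
\A_K=P_1\oplus P_2,\qquad P_1\cong\Lambda/(t-2),\qquad P_2\cong\Lambda/(t^{-1}-2).
\end{equation}
Each $P_i$ is a copy of $\Z[\frac12]$ on which $t$ acts by $2^{\pm1}$. Hence $\Gamma_{P_1}\cong\Gamma_{P_2}\cong G$, and $P_1$ and $P_2$ are the kernels of multiplication by $t-2$ and $t^{-1}-2$ on $\A_K$.

\begin{theorem}[{\cite[Theorem 1.1]{Con}}]\label{thm:criterion}
If \eqref{eq:module} holds and $P_1$ and $P_2$ satisfy the Ext condition, then $K$ is doubly slice.
\end{theorem}

This is a consequence of the following equivalence. The \emph{group} of a disc or sphere is the fundamental group of its complement.

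\begin{theorem}[{\cite[Theorem 1.2]{Con}}]\label{thm:main}
For a knot $K$ as in \eqref{eq:module}, the following are equivalent:
\begin{enumerate}
\item $K$ bounds discs $D_1,D_2\subset D^4$ with metabelian groups such that the group of the sphere $S=D_1\cup_K D_2\subset S^4$ is $\Z$;
\item $P_1$ and $P_2$ satisfy the Ext condition.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:criterion} assuming Theorem~\ref{thm:main}]
A locally flat $2$-sphere in $S^4$ with group $\Z$ is unknotted~\cite[Theorem 11.7A]{FQ}. Apply this to the sphere in (1).
\end{proof}

\begin{remark}
We compare our proof of Theorem~\ref{thm:main} with the original one.
\begin{itemize}
\item The main saving is in $(1)\Rightarrow(2)$. Conway first shows that both discs are homotopy ribbon with group $G$. This takes six intermediate results~\cite[Section 3.1]{Con}, involving orders, projective dimensions and square presentation matrices. The Ext condition is then quoted from the classification of such discs~\cite[Theorem 1.6]{CP}; its necessity goes back to~\cite{FT}, where it is proved with a noncommutative Blanchfield form. We reverse the order. Lemma~\ref{lem:duality} gives the Ext condition for the kernels of the two discs before we know what these kernels are, and they are then identified at once. Neither~\cite{CP} nor~\cite{FT} is used in this direction.
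\item For $(2)\Rightarrow(1)$ we keep Conway's plan of gluing two Friedl--Teichner discs. Since no splittings of $\Gamma_P$ are chosen, the computation of the group of $S$ reduces to the identity $\widetilde P_1\widetilde P_2=\pi^{(1)}$.
\item Like Conway, one may take the existence of the discs from~\cite{FT}, and the proof then ends with Section~\ref{sec:proof}. Lemma~\ref{lem:duality} also yields these discs directly from Freedman's theorems and the computation of $L_4(\Z[G])$, without Poincar\'e pairs or normal maps. We include that argument too.
\end{itemize}
Two steps are retained from~\cite[Lemma 3.1 and Proposition 3.2]{Con}: the Mayer--Vietoris splitting of $\A_K$, for which see also~\cite[Proposition 2.10]{Kim}, and the deduction that $\pi$ surjects onto the disc groups. The computation of $H_2$ and $H_3$ in Lemma~\ref{lem:duality} is a variant of those in~\cite[Lemma 2.1]{CP} and~\cite[Lemma 3.2]{CP2}.
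\end{remark}

\subsection*{Organisation}
Section~\ref{sec:background} recalls ranks of modules and the Friedl--Teichner theorem. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:discs} reproves the case of the Friedl--Teichner theorem that we use.

\subsection*{Conventions}
Manifolds are topological, compact, connected and oriented, and embeddings are locally flat. The exteriors of a knot $K$, a slice disc $D$ and a $2$-knot $S$ are denoted by $E_K$, $N_D$ and $X_S$. Thus $\partial N_D=M_K$ and $\partial X_S\cong S^1\times S^2$. By Alexander duality all three exteriors are homology circles, with $H_1$ generated by a meridian.

\section{Background}\label{sec:background}

\subsection{Twisted homology and ranks}
Let $R=\Z[\Gamma]$ be a group ring. Homology with coefficients in $R$ is the homology of the corresponding $\Gamma$-cover. We turn right $R$-modules into left ones using $g\mapsto g^{-1}$, and we write $H^*:=\Hom_R(H,R)$.

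Suppose that $\Gamma\cong\Z\ltimes A$ with $A$ torsion-free abelian, possibly trivial. Then $R$ is a skew Laurent polynomial ring over the commutative domain $\Z[A]$, so it is an Ore domain; see also~\cite[Proposition 2.5]{COT}. The \emph{rank} of an $R$-module is its dimension after tensoring with the skew field of fractions of $R$. This operation is exact, and the modules of rank zero are the torsion modules. In particular, if a manifold $W$ has fundamental group $\Gamma$, then $\chi(W)$ is the alternating sum of the ranks of the $H_k(W;R)$. Since $R$ is a domain, every dual module $H^*$ is torsion-free.

\subsection{Homotopy ribbon discs with group $G$}
The following is the existence half of~\cite[Theorem 1.3]{FT}. That the disc realises the given epimorphism is part of the construction in~\cite[Section 3]{FT}; see also~\cite[Section 1.1]{ConDiscs}.

\begin{theorem}[Friedl--Teichner]\label{thm:FT}
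Let $\phi\colon\pi\twoheadrightarrow G$ be an epimorphism such that
$$\Ext^1_{\Z[G]}(H_1(M_K;\Z[G]),\Z[G])=0.$$
Then $K$ bounds a disc $D\subset D^4$ such that the inclusion induced map $\pi\to\pi_1(N_D)$ is onto and has kernel $\ker\phi$.
\end{theorem}

\section{The necessary and sufficient conditions}\label{sec:proof}

\subsection{A duality lemma}
The next lemma will be applied to the exterior of the sphere and to the exteriors of both discs.

\begin{lemma}\label{lem:duality}
Let $W$ be a $4$-manifold with nonempty connected boundary $M$, and assume that $\pi_1(M)\to\Gamma:=\pi_1(W)$ is onto. Set $R:=\Z[\Gamma]$ and $H:=H_2(W,M;R)$.
\begin{enumerate}
\item We have $H_4(W;R)=H_3(W;R)=0$, $\ H_2(W;R)\cong H^*$ and $\Ext^1_R(H,R)=0$.
\item If $\chi(W)=0$ and $\Gamma\cong\Z\ltimes A$ with $A$ torsion-free abelian, then
$$H_2(W;R)=0\qquad\text{and}\qquad\Ext^1_R(H_1(M;R),R)=0.$$
\end{enumerate}
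\end{lemma}

\begin{proof}
All coefficients are in $R$. The universal cover of $W$ is simply connected and has connected boundary. So $H_1(W)=0$, and the free chain complex $C=C_*(W,M)$ has no homology in degrees $0$ and $1$. Let $\mathcal B\subset\mathcal Z\subset C_2$ be the boundaries and the cycles, so that $H=\mathcal Z/\mathcal B$. The exact sequence $0\to\mathcal Z\to C_2\to C_1\to C_0\to0$ splits. Hence $\mathcal Z$ is projective and $C$ is chain homotopy equivalent to
\begin{equation}\label{eq:complex}
\cdots\to C_4\to C_3\to\mathcal Z\to0\to0.
\end{equation}
It follows that $H^0(W,M)=H^1(W,M)=0$ and $H^2(W,M)=H^*$. Moreover, precomposition with the surjection $C_3\to\mathcal B$ gives an injection
$$\Ext^1_R(H,R)=\operatorname{coker}(\mathcal Z^*\to\mathcal B^*)\hookrightarrow H^3(W,M).$$
Poincar\'e duality identifies $H^k(W,M)$ with $H_{4-k}(W)$. As $H_1(W)=0$, this proves (1).

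For (2), note that $H_0(W)=\Z$ has rank zero and that $H_1(W)=H_3(W)=H_4(W)=0$. So the rank of $H_2(W)$ is $\chi(W)=0$. But $H_2(W)\cong H^*$ is torsion-free, and therefore vanishes. The exact sequence of the pair now gives $H_1(M)\cong H$, and the last claim follows from~(1).
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For any sphere $S=D_1\cup_KD_2$ we have $X_S=N_{D_1}\cup_{E_K}N_{D_2}$.

We begin with $(2)\Rightarrow(1)$. Theorem~\ref{thm:FT}, applied to $\pi\twoheadrightarrow\Gamma_{P_i}\cong G$, provides discs $D_i$ with metabelian groups $\pi_1(N_{D_i})=\pi/\widetilde P_i$. Both maps $\pi_1(E_K)\to\pi_1(N_{D_i})$ factor through the surjection $\pi_1(E_K)\to\pi$. By van Kampen's theorem and the equality $P_1+P_2=\A_K$,
$$\pi_1(X_S)\cong\pi/\widetilde P_1\widetilde P_2=\pi/\pi^{(1)}\cong\Z.$$

We turn to $(1)\Rightarrow(2)$. Set $\Gamma_i:=\pi_1(N_{D_i})$. As $\Gamma_i$ is metabelian, $H_1(N_{D_i};\Lambda)=\Gamma_i^{(1)}$. We have $H_1(X_S;\Lambda)=0$ because $\pi_1(X_S)\cong\Z$, and $H_2(X_S;\Lambda)=0$ by Lemma~\ref{lem:duality}(2). Since $H_1(E_K;\Lambda)=\A_K$, the Mayer--Vietoris sequence shows that the inclusions induce an isomorphism
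\begin{equation}\label{eq:MV}
\A_K\xrightarrow{\ \cong\ }\Gamma_1^{(1)}\oplus\Gamma_2^{(1)}.
\end{equation}
Let $Q_i$ be the kernel of $\A_K\to\Gamma_i^{(1)}$, so that $\A_K=Q_1\oplus Q_2$. The map $\pi\to\Gamma_i$ is an isomorphism on abelianisations, and it takes $\pi^{(1)}$ onto $\Gamma_i^{(1)}$ with kernel $\widetilde Q_i$. It is therefore onto and identifies $\Gamma_i$ with $\Gamma_{Q_i}$. By \eqref{eq:MV}, the abelian group $\Gamma_i^{(1)}$ is torsion-free. Lemma~\ref{lem:duality}(2) thus applies to $N_{D_i}$, and it says that $Q_i$ satisfies the Ext condition.

It remains to identify the $Q_i$. Being the kernel of multiplication by an element of $\Lambda$, each $P_j$ splits as $(P_j\cap Q_1)\oplus(P_j\cap Q_2)$. Any two nonzero subgroups of $\Z[\frac12]$ intersect nontrivially, so $P_j$ lies in $Q_1$ or in $Q_2$. Consequently $\{Q_1,Q_2\}$ is either $\{P_1,P_2\}$ or $\{0,\A_K\}$. The second case is impossible, since $\A_K$ does not satisfy the Ext condition: $\Gamma_{\A_K}=\Z$, and $\Ext^1_\Lambda(\A_K,\Lambda)$ has the nonzero summand $\Ext^1_\Lambda(\Lambda/(t-2),\Lambda)\cong\Z[\frac12]$.
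\end{proof}

\begin{remark}
The argument also explains the hypothesis \eqref{eq:module}: any knot satisfying condition (1) of Theorem~\ref{thm:main} has either $\A_K=0$ or an Alexander module as in \eqref{eq:module}. Indeed, before its last paragraph the proof of $(1)\Rightarrow(2)$ only uses that $\A_K$ is $\Z$-torsion-free, which holds for all knots~\cite[Proposition 3.5]{Lev77}. Lemma~\ref{lem:duality} then shows that $N_{D_i}$ is aspherical. By \eqref{eq:complex} and duality, its cohomology with any local coefficients vanishes above degree $2$. A nontrivial finitely generated solvable group of cohomological dimension at most $2$ is $\Z$ or $\langle a,c\mid aca^{-1}=c^m\rangle$ with $m\neq0$~\cite{Gil}; this fact is used in the same way in~\cite{DH}. As $H_1(\Gamma_i)\cong\Z$, we get $\Gamma_i\cong\Z$ or $G$. So each summand in \eqref{eq:MV} is $0$, $\Lambda/(t-2)$ or $\Lambda/(t^{-1}-2)$, and the symmetry of the Alexander polynomial leaves only the two stated possibilities.
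\end{remark}

\section{Constructing the discs}\label{sec:discs}

We prove Theorem~\ref{thm:FT} for knots with trivial Arf invariant. This covers the use made of it above, since \eqref{eq:module} gives $\Delta_K(-1)=\pm9$, and the Arf invariant vanishes when $\Delta_K(-1)\equiv\pm1 \pmod 8$~\cite{Lev66}. The plan, which is to remove the second homotopy group of a spin null-bordism of $M_K$, is the familiar one for Alexander polynomial one knots; compare~\cite[Sections 11.6 and 11.7]{FQ}. The point is that Lemma~\ref{lem:duality} identifies the Ext group with the cokernel of the intersection form.

Set $R:=\Z[G]$. Besides Freedman's $E_8$-manifold and the topological Poincar\'e conjecture~\cite{Fre82}, we use three results, all of which also underlie the proof in~\cite{FT}.
\begin{enumerate}
\item[(a)] For any epimorphism $\pi\to G$, the module $H_1(M_K;R)$ is torsion~\cite[Proposition 2.11]{COT}.
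\item[(b)] The group $L^h_4(R)$ is generated by the $E_8$ form~\cite[Section 4]{FT}. Thus a nonsingular even hermitian form on a finitely generated free $R$-module becomes hyperbolic after adding copies of $\pm E_8$ and of the hyperbolic form.
\item[(c)] If a $4$-manifold $W$ has solvable fundamental group and its equivariant intersection form on $\pi_2(W)$ is hyperbolic, then $W\cong N\,\#\,k(S^2\times S^2)$ for some $k$ and some $N$ with $\pi_2(N)=0$. This is Freedman's hyperbolic embedding theorem~\cite{Fre84}; see~\cite[Section 2.1]{PRT}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:FT} when $\operatorname{Arf}(K)=0$]
The presentation complex of $G$ is the mapping torus of the degree two map of $S^1$. It is therefore a model for $BG$, and its projection to $S^1$ is a homology equivalence. It follows that $\Omega_3^{\mathrm{Spin}}(BG)\cong\Omega_3^{\mathrm{Spin}}(S^1)\cong\Omega_2^{\mathrm{Spin}}\cong\Z/2$. These isomorphisms send $(M_K,\phi)$ to the class of a capped off Seifert surface, which is $\operatorname{Arf}(K)=0$. So $M_K$ bounds a smooth spin $4$-manifold $W$ over $BG$. After surgery on circles we may assume that $\pi_1(W)=G$, with the inclusion of $M_K$ inducing $\phi$. We use the notation of Lemma~\ref{lem:duality} and its proof, with coefficients in $R$ and with the cellular chains of a triangulation.

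The module $\pi_2(W)=H_2(W)$ is finitely generated and stably free. Indeed $\mathcal Z$ has these properties, and dualising \eqref{eq:complex} gives, by Poincar\'e duality, an exact sequence
$$0\to H_2(W)\to\mathcal Z^*\to C_3^*\to C_4^*\to\Z\to0.$$
The claim follows by comparing this with the resolution $0\to R\to R^2\to R\to\Z\to0$ coming from $BG$, using Schanuel's lemma.

Next we show that the equivariant intersection form $\lambda$ is nonsingular. By (a) and duality over the skew field of fractions, $H_1(M_K)$ and $H_2(M_K)$ are torsion. Since $H_2(W)$ is torsion-free, the sequence $0\to H_2(W)\to H\to H_1(M_K)\to0$ is exact. Dualising it and using $H_1(M_K)^*=0$ and $\Ext^1_R(H,R)=0$, we obtain the exact sequence
$$0\to H^*\to H_2(W)^*\to\Ext^1_R(H_1(M_K),R)\to0.$$
Under the duality isomorphism $H_2(W)\cong H^*$, the first map is the adjoint of $\lambda$. The Ext group vanishes by hypothesis, so $\lambda$ is nonsingular.

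As $W$ is spin, $\lambda$ is even. Take connected sums with $S^2\times S^2$ to make $\pi_2(W)$ free. By (b), further sums with $S^2\times S^2$ and with the $\pm E_8$-manifold make $\lambda$ hyperbolic. Now (c) yields a $4$-manifold $N$ with $\partial N=M_K$, $\pi_1(N)=G$ and $\pi_2(N)=0$, for which the inclusion of the boundary still induces $\phi$. By Lemma~\ref{lem:duality}(1), $N$ is aspherical, and hence a homology circle.

Finally, attach a $2$-handle to $N$ along a meridian of $K$ so as to undo the $0$-surgery. This meridian normally generates $G$, so the result is simply connected and acyclic, with boundary $S^3$. It is thus homeomorphic to $D^4$. The cocore of the handle is a disc with boundary $K$ and exterior $N$.
\end{proof}

\end{document}
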